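\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{rk}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\def\cT{{\mathcal T}}
\def\cS{{\mathcal S}}
\def\F{{\mathbb F}}
\def\St{\operatorname{St}}
\def\Iso{\operatorname{Iso}}
\def\Fix{\operatorname{Fix}}

\begin{document}

\title[Reidemeister numbers and Sylow subgroups]
{Reidemeister numbers and Sylow subgroups of weakly branch groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fel'shtyn, Leonov and Troitsky
that locally normal saturated weakly branch groups, the Grigorchuk group
and the Gupta-Sidki group have property $R_\infty$. The proof also covers
every saturated weakly branch group on a tree of bounded branching.
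\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An automorphism $\phi$ of a group $G$ defines an action
$x\mapsto gx\phi(g)^{-1}$ of $G$ on itself. The orbits are the
\emph{Reidemeister classes} of $\phi$, and their number is the
\emph{Reidemeister number} $R(\phi)$. These classes appear in Nielsen
fixed point theory \cite{Jiang} and in the twisted Burnside-Frobenius
problem \cite{FelHill}. Following \cite{TabWong}, one says that $G$ has
\emph{property $R_\infty$} when no automorphism of $G$ has a finite
Reidemeister number. Among the first examples were the non-elementary
hyperbolic groups \cite{FelPOMI,LL} and the non-abelian Baumslag-Solitar
groups \cite{FelGon}.

Fel'shtyn, Leonov and Troitsky \cite{FLT} studied this property for
saturated weakly branch groups. Their main theorem
\cite[Theorem 7.7]{FLT} states that such a group has property $R_\infty$
if it is locally normal and no vertex of the tree has branching index $4$.
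Their principal examples are the Grigorchuk group and the Gupta-Sidki
group. They construct representatives of distinct classes level by level,
with separate constructions for binary trees, for strongly saturated groups
and for locally normal groups, and they treat the two examples using the
descriptions of their automorphisms \cite{GrigSidki,Sidki}.
Later Troitsky \cite{Tro} found a short argument for automorphisms of
finite order, which applies to both examples by way of the same
descriptions. He also treated certain finitely generated groups on trees
with prime branching indices, using the solvability of finite groups with
a fixed-point-free automorphism.

Here we obtain the $R_\infty$ results of \cite{FLT} from a single argument.
We show that \emph{every saturated weakly branch group on a tree of bounded
branching has property $R_\infty$} (Corollary \ref{cor:bounded}). This
includes the two examples. The theorem on locally normal groups follows in a
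few lines for all trees, bounded or not, and the index $4$ need not be
excluded (Theorem \ref{teo:main}).

We construct no representatives of classes and compute no automorphism
groups. Instead we count commuting elements. Let $\phi$ be conjugation by an
isometry $t$ of the tree. If $R(\phi)$ is finite, the elements of the
closure of $Gt$ have centralizers of bounded order on the levels. One of
these elements fixes an end, and so leaves invariant infinitely many
disjoint parts of the tree. In a $p$-group each part supports a nontrivial
element of the centralizer, which is a contradiction. A Sylow subgroup
reduces the general case to this one.

Several ingredients are known. For the connection between bounded
centralizers and finite Reidemeister numbers or open conjugacy classes, see
\cite{Jabara,Wes}. Comparing such a bound with the number of orbits on a
level is an idea from \cite[Section 4]{Tro}, and our choice of a vertex in
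Lemma \ref{lem:pgroup} is a variant of the choice of a longest orbit in
\cite[Lemma 2.1]{Tro}. The invariant Sylow subgroup comes from the classical
Frattini argument. Apart from textbook group theory, the proof uses only
Theorem \ref{teo:LN}, on which \cite{FLT} and \cite{Tro} also rely.

\section{Preliminaries on groups of tree isometries}

Throughout, $\cT$ is an infinite, locally finite, spherically symmetric
rooted tree. We write $L_n$ for its $n$-th level and $\cT_v$ for the subtree
growing from a vertex $v$. The number $k(v)\ge 1$ of children of $v$ is its
\emph{branching index}. The tree has \emph{bounded branching} if these
numbers are bounded. An \emph{end} is a path $(v_0,v_1,\dots)$ with
$v_i\in L_i$.

Let $G$ be a subgroup of the isometry group $\Iso\cT$. Denote by
$\St_n(G)$ the pointwise stabilizer of $L_n$, by $G_n=G/\St_n(G)$ the
permutation group induced on $L_n$, and by $G[v]$ the subgroup fixing all
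vertices outside $\cT_v$. We call $G$ \emph{weakly branch} if it is
transitive on each level and $G[v]\ne 1$ for all $v$. We call it
\emph{saturated} if each $\St_n(G)$ contains a characteristic subgroup of
$G$ which is level-transitive on $\cT_v$ for all $v\in L_n$.

\begin{teo}[{Lavreniuk and Nekrashevych \cite[Theorem 7.5]{LN}}]\label{teo:LN}
Each automorphism $\phi$ of a saturated weakly branch group is induced by an
isometry: $\phi(g)=tgt^{-1}$ for some $t\in\Iso\cT$.
\end{teo}

The level stabilizers make $\Iso\cT$ a profinite group. By compactness, the
closure $K$ of a level-transitive group is transitive on ends. Hence
\emph{every coset $Kt$ contains an element fixing an end}.

A \emph{Sylow $p$-subgroup} of a profinite group is a closed pro-$p$
subgroup $P$ such that all open subgroups containing $P$ have index prime to
$p$. As in finite groups, Sylow $p$-subgroups exist, are conjugate, and meet
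each closed normal subgroup $M$ in a Sylow $p$-subgroup of $M$
\cite[Section 2.2]{Wilson}.

\section{Reidemeister classes and centralizers}

If an isometry $s$ normalizes $G$, let $c_n(G,s)$ be the number of elements
of $G_n$ which commute with $s$ on $L_n$.

\begin{lem}\label{lem:open}
Let $G$ be a level-transitive group with closure $K$, and let $\phi$ be an
automorphism of $G$ induced by an isometry $t$. If $R(\phi)<\infty$, then
there is $m$ such that for all $s\in Kt$ and all $n$:
\begin{enumerate}
\item every element of $\St_m(K)s$ is $K$-conjugate to $s$;
\item $c_n(K,s)\le |K_m|$;
\item $s$ fixes at most $|K_m|$ vertices of $L_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $gx\phi(g)^{-1}t=g(xt)g^{-1}$, the coset $Gt$ consists of $R(\phi)$
classes under conjugation by $G$. The $K$-conjugacy classes containing them
are compact, so they cover the closure $Kt$ of $Gt$. Thus $Kt$ is a finite
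disjoint union of closed classes. These classes are therefore open in $Kt$,
and by compactness they are unions of cosets of a single $\St_m(K)$.
This is (1).

By (1), the permutation induced by $s$ on $L_n$ has at least $|K_n|/|K_m|$
conjugates under $K_n$, which gives (2). By transitivity, each vertex of
$L_n$ is fixed by exactly $|K_n|/|L_n|$ permutations in $K_ns$. So the
numbers of fixed vertices of all permutations in $K_ns$ add up to $|K_n|$.
Keeping only the conjugates of $s$ in this sum, we get (3).
\end{proof}

We also recall a standard inequality.

\begin{lem}\label{lem:quot}
Let $\alpha$ be an automorphism of a finite group $Y$, and let $M$ be an
invariant normal subgroup. The groups of fixed points of $\alpha$ satisfy
$|\Fix(Y/M)|\le|\Fix(Y)|$.
\end{lem}

\begin{proof}
The preimage of $\Fix(Y/M)$ in $Y$ has $|M|\,|\Fix(Y/M)|$ elements. The map
$y\mapsto y\alpha(y)^{-1}$ sends it into $M$, and the nonempty fibers are
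cosets of $\Fix(Y)$.
\end{proof}

\section{Binary trees and $p$-groups}

\begin{lem}\label{lem:pgroup}
Let $p$ be a prime, and let $P$ be a weakly branch group on a tree $\cT$ of
bounded branching such that all $P_n$ are $p$-groups. If an isometry $s$
normalizes $P$ and fixes an end $(v_0,v_1,\dots)$, then
$c_n(P,s)\to\infty$.
\end{lem}

\begin{proof}
Let $\ell(w)$ be the length of the $s$-orbit of a vertex $w$, and let
$\ell'(w)$ be its largest divisor prime to $p$. We first check that $\ell'$
is bounded. Put $e=d!$, where $d$ bounds the branching indices. Then $s^e$
fixes all children of $v_i$, so the stabilizer of $v_i$ in
$P\langle s^e\rangle$ induces a $p$-group on these children. By level
transitivity the same is true at every vertex. By induction on the level,
all orbits of $s^e$ have $p$-power length. Hence $\ell'(w)\le e$.

Let $A_i$ be the set of vertices of $\cT_{v_i}\setminus\cT_{v_{i+1}}$ other
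than $v_i$. The sets $A_i$ are disjoint and $s$-invariant. Infinitely many of
them are nonempty, since otherwise some $\cT_{v_i}$ would be a path and
$P[v_i]$ would be trivial. So it suffices to show that each nonempty $A_i$
supports, for all large $n$, a nontrivial element of $P_n$ commuting with $s$.

Choose $w\in A_i$ with $\ell'(w)$ maximal, and put $\ell=\ell(w)$. For every
vertex $u$ of $\cT_w$ the number $\ell(u)/\ell$ is an integer, and by
maximality it is a power of $p$. Thus $s^\ell$ has $p$-power order on each
level of $\cT_w$. For large $n$ the image of $P[w]$ in $P_n$ is a nontrivial
$p$-group, on which conjugation by $s^\ell$ is an automorphism of $p$-power
order. The number of its fixed points is divisible by $p$, so it fixes some
$h\ne1$. Consider
$$
z=h\cdot shs^{-1}\cdots s^{\ell-1}hs^{-(\ell-1)}\in P_n .
$$
The factors are supported below the distinct vertices
$w,sw,\dots,s^{\ell-1}w$, and conjugation by $s$ permutes them cyclically.
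Hence $z$ is nontrivial, is supported in $A_i$, and commutes with $s$.
\end{proof}

\begin{rk}
On a binary tree all $K_n$ are $2$-groups. So Lemma \ref{lem:pgroup} with
$P=K$, Lemma \ref{lem:open}(2) and Theorem \ref{teo:LN} already give property
$R_\infty$ for all saturated weakly branch groups on this tree. This is
\cite[Theorem 7.8]{FLT}.
\end{rk}

\section{Trees of bounded branching}

\begin{teo}\label{teo:bounded}
Let $G$ be a weakly branch group on a tree $\cT$ of bounded branching. If an
automorphism $\phi$ of $G$ is induced by an isometry $t$, then
$R(\phi)=\infty$.
\end{teo}

\begin{proof}
Suppose that $R(\phi)<\infty$. Take $K$ and $m$ from Lemma \ref{lem:open},
put $N=\St_m(K)$, and choose $s\in Kt$ fixing an end $(v_0,v_1,\dots)$.

First we choose a prime. Each $K[v_i]$ moves a vertex of $\cT_{v_i}$, and it
is normalized by the stabilizer of $v_i$ in $K$, which is level-transitive on
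$\cT_{v_i}$. So $K[v_i]$ moves some $v_n$. For the least such $n$, the
$K[v_i]$-orbit of $v_n$ consists of children of $v_{n-1}$. The lengths of
these orbits are bounded and greater than $1$, so one prime $p$ divides them
for infinitely many $i$. For these $i$,
\begin{equation}\label{eq:moves}
\text{no Sylow $p$-subgroup of $K[v_i]$ fixes the end $(v_0,v_1,\dots)$.}
\end{equation}

Next, let $Q$ be a Sylow $p$-subgroup of $N$. Then $sQs^{-1}$ is another one,
so $xs$ normalizes $Q$ for some $x\in N$. By Lemma \ref{lem:open}(1),
$xs=ysy^{-1}$ with $y\in K$. Hence $s$ normalizes the Sylow $p$-subgroup
$P=y^{-1}Qy$ of $N$.

The $P$-orbits of $v_0,v_1,\dots$ form an $s$-invariant rooted subtree $\cS$,
on which $P$ induces a level-transitive group $P^{\cS}$. For $i\ge m$ we have
$K[v_i]\trianglelefteq\St_i(K)\trianglelefteq N$, so $P\cap K[v_i]$ is a
Sylow $p$-subgroup of $K[v_i]$. By (\ref{eq:moves}), $P^{\cS}[v_i]\ne1$ for
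infinitely many $i$, and therefore for all $i$, as these groups are nested.
Thus $P^{\cS}$ is weakly branch on $\cS$. But Lemmas \ref{lem:quot} and
\ref{lem:open}(2) give
$$
c_n(P^{\cS},s|_{\cS})\le c_n(P,s)\le c_n(K,s)\le |K_m|
$$
for all $n$, which contradicts Lemma \ref{lem:pgroup}.
\end{proof}

Together with Theorem \ref{teo:LN}, this gives the following.

\begin{cor}\label{cor:bounded}
Every saturated weakly branch group on a tree of bounded branching has
property $R_\infty$.
\end{cor}

\section{Locally normal groups}

Let $G$ be a saturated weakly branch group. For $v\in L_n$, denote by
$H(v)\subset\Sigma_{k(v)}$ the permutation group induced by $\St_n(G)$ on the
children of $v$. It is transitive by saturation.

\begin{dfn}[{\cite[Definition 7.1]{FLT}}]\label{dfn:locnorm}
The group $G$ is \emph{locally normal} if two conditions hold at each
vertex $v$:
\begin{enumerate}
\item $H(v)$ is a normal subgroup of the symmetric group $\Sigma_{k(v)}$;
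\item every isometry which normalizes $G$ and fixes $v$ permutes the children
of $v$ by an element of $H(v)$.
\end{enumerate}
\end{dfn}

\begin{teo}\label{teo:main}
Every locally normal saturated weakly branch group has property $R_\infty$.
Moreover, the first condition of Definition {\rm\ref{dfn:locnorm}} alone is
sufficient.
\end{teo}

\begin{proof}
Suppose that $R(\phi)<\infty$. By Theorem \ref{teo:LN}, $\phi$ is induced by
an isometry $t$. Take $K$ and $m$ from Lemma \ref{lem:open}. Let $v\in L_n$
have $k(v)\ge5$. The nontrivial normal subgroup $H(v)$ of $\Sigma_{k(v)}$
contains the alternating group. Choose $s\in Gt$ fixing $v$. After
multiplying $s$ by an element of $\St_n(G)$, we may assume that it acts on
the children of $v$ trivially or as a transposition. Then
$k(v)-2\le|K_m|$ by Lemma \ref{lem:open}(3). So the tree has bounded
branching, and Theorem \ref{teo:bounded} gives a contradiction.
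\end{proof}

\begin{rk}
In \cite[Theorem 6.5]{FLT} it is assumed that $t$ fixes at least a constant
positive proportion of each level. Since $|L_n|\to\infty$, the conclusion
$R(\phi)=\infty$ is immediate from Lemma \ref{lem:open}(3).
\end{rk}

\begin{rk}
Our argument avoids a step of \cite{FLT} that we could not justify. In the
proof of \cite[Lemma 7.6]{FLT}, an isometry which fixes a vertex $v$ and
moves all its children is multiplied by an element of $G[v]$ in order to
create a fixed vertex. If $G[v]$ fixes the children of $v$, as it may in a
weakly branch group, no new fixed vertex arises.
\end{rk}

\section{The Grigorchuk group, the Gupta-Sidki group and other examples}

The Grigorchuk group \cite{Grig} and the Gupta-Sidki group \cite{GuSi} are
saturated weakly branch groups on the binary and the ternary tree,
respectively \cite{LN}. So Corollary \ref{cor:bounded} applies.

\begin{teo}
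The Grigorchuk group and the Gupta-Sidki group have property $R_\infty$.
\end{teo}

\begin{rk}
For the Gupta-Sidki group it matters that the second condition of Definition
\ref{dfn:locnorm} is not needed. This group acts on words over $\F_3$. It is
generated by the isometry $x$, which adds $1$ to the first letter, and by
$\gamma=(\gamma,x,x^{-1})$. The isometry which negates every letter
conjugates $x$ to $x^{-1}$ and $\gamma$ to $\gamma$. It acts on $L_1$ as a
transposition, whereas the group acts on $L_1$ by even permutations. So the
second condition fails at the root, contrary to what is stated in
\cite[Section 8]{FLT}.
\end{rk}

Finally, neither bounded branching nor saturation can be dropped from
Corollary \ref{cor:bounded}.

\begin{ex}
Choose prime powers $q_i$ with $q_i-1>q_1\cdots q_{i-1}$ for all $i\ge1$, and
let $L_n=\F_{q_1}\times\dots\times\F_{q_n}$. Let $V_i$ be the group of
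isometries which add to the $i$-th coordinate a function
$f\colon L_{i-1}\to\F_{q_i}$ of the preceding ones and change no other
coordinate. The finite iterated wreath products $W_n=V_n\cdots V_1$ have a
weakly branch union $G$.

Let $t$ multiply the $i$-th coordinate by a generator $\lambda_i$ of
$\F_{q_i}^{\times}$, for every $i$. It induces an automorphism $\phi$ of $G$,
which acts on $V_i$ by $f\mapsto\lambda_i f\circ t^{-1}$. If $f$ is fixed and
$v\in L_{i-1}$ has a $t$-orbit of length $\ell$, then
$f(v)=\lambda_i^\ell f(v)$. Since $\ell<q_i-1$, this forces $f=0$. Hence
$\phi$ has no nontrivial fixed point in $W_n$. The map
$g\mapsto g\phi(g)^{-1}$ is therefore a bijection of each $W_n$, and
$R(\phi)=1$.

If the $q_i$ are primes, then $\St_n(G)$ consists exactly of the elements of
order prime to $q_1\cdots q_n$. It is characteristic, so $G$ is saturated.
If instead the $q_i$ are powers of $2$, a choice of $\F_2$-bases of the
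fields makes $G$ a weakly branch group on the binary tree.
\end{ex}

\end{document}
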